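\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\x}{\underline x}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Hilbert functions and sequentially Cohen-Macaulay modules]
{Hilbert functions of arbitrary parameter ideals and sequentially
Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound for the Hilbert-Samuel function of an arbitrary
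system of parameters of a module over an arbitrary Noetherian local ring.
The bound is attained at one positive integer if and only if the module is
sequentially Cohen-Macaulay and the system is distinguished. In all other
cases we find the exact degree of the error and a sharp lower estimate for
it. We also extend to all Noetherian local rings the theorem of Cuong, Goto
and Truong on Hilbert coefficients and arithmetic degrees, and we determine
the first coefficient at which their formula fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated module of dimension $d\ge1$ over a
Noetherian local ring $(R,\fkm)$, and let $\fkq$ be the ideal generated by
a system of parameters $\x=x_1,\ldots,x_d$ of $M$. The Hilbert coefficients
$e_j(\fkq,M)$ are defined by
$$\ell(M/\fkq^{n+1}M)=\sum_{j=0}^d(-1)^je_j(\fkq,M)\binom{n+d-j}{d-j}
\qquad(n\gg0).$$
By the solution of the Vanishing Conjecture of Vasconcelos \cite{GGHOPV1},
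\cite{GGHOPV2}, an unmixed module with $e_1(\fkq,M)=0$ is Cohen-Macaulay.
N. T. Cuong, S. Goto and H. L. Truong found a counterpart for modules that
need not be unmixed. Write $\adeg_i(\fkq,M)$ for the $i$-th arithmetic
degree, and $\Lambda(M)$ for the set of positive dimensions of submodules
of $M$.

\begin{thm*}[{\cite[Theorem 4.5]{CGT}}]
Let $R$ be a quotient of a Cohen-Macaulay local ring and let $\fkq$ be a
distinguished parameter ideal of $M$. If $M$ is sequentially
Cohen-Macaulay, then $(-1)^{d-i}e_{d-i}(\fkq,M)=\adeg_i(\fkq,M)$ for all
$i$. Conversely, if this equality holds whenever $i+1\in\Lambda(M)$, then
$M$ is sequentially Cohen-Macaulay.
\end{thm*}

This theorem restricts both the ring and the ideal, and
\cite[Examples 4.12, 4.13]{CGT} show that neither restriction can simply
be deleted. It is also asymptotic, since it requires the Hilbert-Samuel
polynomial. Later work has studied the adjusted Hilbert-Samuel function
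$$H_{\fkq,M}(n)=\ell(M/\fkq^{n+1}M)-\sum_{i\ge0}\adeg_i(\fkq,M)\binom{n+i}{i}$$
of a distinguished parameter ideal. N. T. Long \cite{L} showed that it is
non-negative for large $n$. Cuong, Long and Truong \cite{CLT} proved, over
quotients of Cohen-Macaulay rings, that the resulting polynomials form a
finite set exactly when $M$ is sequentially generalized Cohen-Macaulay. For
related criteria involving non-parameter ideals see \cite{OTY}. Two earlier
criteria for the sequentially Cohen-Macaulay property hold over every local
ring, but they need a good system of parameters. One uses the length of
$M/(x_1^2,\ldots,x_d^2)M$ \cite[Theorem 3.9]{CC}, and the other uses all
values of the Hilbert-Samuel function \cite[Theorem 4.3]{CT}. For the
Cohen-Macaulay property, one value is known to suffice: F. Hayasaka and
E. Hyry \cite{HH} proved that
$\ell(R/\fkq^{n+1})\ge e_0(\fkq,R)\binom{n+d}{d}$ for every parameter ideal
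of $R$, and that equality for a single $n$ makes $R$ Cohen-Macaulay.

We prove here a characterization that has no hypothesis on $R$ or on $\x$,
and for which one value of the Hilbert function suffices. The arithmetic
degrees are replaced by the numbers $b_i=r_i-r_{i+1}$, where
$$r_i=e\big(x_1,\ldots,x_i;M/(x_{i+1},\ldots,x_d)M\big),\qquad r_{d+1}=0.$$
These can be computed without knowing the dimension filtration. The main
result (Theorem \ref{main}) states that
$$\ell(M/\fkq^{n+1}M)\ \ge\ \sum_{i=0}^d b_i\binom{n+i}{i}
\qquad\text{for all }n\ge0,$$
and that \emph{equality holds for some $n\ge1$ if and only if $M$ is
sequentially Cohen-Macaulay and $\x$ is distinguished}. In that case
$b_i=\adeg_i(\fkq,M)$ for all $i$. Another equivalent condition is that
$(-1)^je_j(\fkq,M)\le b_{d-j}$ for all $j$, and yet another is that
$$\ell(\fkq M/\fkq^2M)=r_1+\cdots+r_d.$$
Thus being distinguished becomes a conclusion instead of an assumption.
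The theorem also gives the exact degree of the difference between the two
sides of the inequality, and a sharp lower bound for each of its values.

We then return to arithmetic degrees. Over any $R$, the degree of
$H_{\fkq,M}$ is the same for all distinguished $\fkq$ and equals an
explicit invariant $\rho(M)$ (Theorem \ref{dist}). Hence the theorem of
Cuong, Goto and Truong holds over every Noetherian local ring once at most
one further coefficient is tested (Corollary \ref{test}). For a good
parameter ideal, $H_{\fkq,M}$ is non-negative for all $n\ge0$, and it is
strictly increasing unless $M$ is sequentially Cohen-Macaulay
(Corollary \ref{good}).

There are three further sections. Section 2 compares the dimension
filtrations of $M$ and of its completion and defines $\rho(M)$. Section 3
proves the lower bound for the Hilbert-Samuel function. Section 4 contains
the main result, its consequences, and examples showing that they are
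sharp. We use the vanishing theorem for unmixed modules, but not the
theorem quoted above.

\section{The dimension filtration and completion}

All modules are finitely generated, and $\NN=\{0,1,2,\ldots\}$. The
dimension of the zero module, the degree of the zero polynomial and the
supremum of the empty set are $-\infty$. If a function $f$ satisfies
$f(n)=\sum_ia_i\binom{n+i}{i}$ for $n\gg0$, we put $[f]_i=a_i$. The degree
and the leading coefficient of $f$ mean those of this polynomial.

Let $U_i(M)$ be the largest submodule of $M$ of dimension at most $i$, so
that $U_{-1}(M)=0$. This is the dimension filtration, indexed by dimension.
Put $C_i(M)=U_i(M)/U_{i-1}(M)$. The associated primes of $U_i(M)$, of
$C_i(M)$ and of $M/U_i(M)$ are the primes $\fkp\in\Ass M$ with
$\dim R/\fkp\le i$, $=i$ and $>i$ respectively (see \cite{Sc}). The module
$M$ is \emph{sequentially Cohen-Macaulay} if every non-zero $C_i(M)$ is
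Cohen-Macaulay.

For the inductions we need sequences that may be longer than a system of
parameters. A sequence $\x=x_1,\ldots,x_t$ in $\fkm$, with $t\ge0$, is a
\emph{multiplicity system} of $M$ if $\ell(M/\fkq M)<\infty$, where
$\fkq=(\x)$. Then $\dim M\le t$, and $\x$ is a multiplicity system of every
subquotient of $M$.

\begin{dfn}
For a multiplicity system $\x=x_1,\ldots,x_t$ of $M$ we put
\begin{align*}
c(M)&=\sup\{i-1\mid C_i(M)\text{ is non-zero and not Cohen-Macaulay}\},\\
W(\x,M)&=\sum_{j=1}^tx_jU_{j-1}(M).
\end{align*}
A system of parameters $\x=x_1,\ldots,x_d$ of $M$ is \emph{distinguished}
if $W(\x,M)=0$. It is \emph{good} if
$U_i(M)\cap(x_{i+1},\ldots,x_d)M=0$ for $0\le i<d$. The same words are used
for the ideal that it generates.
\end{dfn}

These notions of distinguished and good systems agree with those of
\cite{Sc}, \cite{CC}, \cite{CGT}. Good systems exist
\cite[Lemma 2.4]{CC}, and they are clearly distinguished. The modules
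$C_0(M)$ and $C_1(M)$ are zero or Cohen-Macaulay. So $c(M)=-\infty$ if $M$
is sequentially Cohen-Macaulay, and $1\le c(M)<\dim M$ otherwise.

The arithmetic degrees are
$$\adeg_i(\fkq,M)=\sum_{\fkp\in\Ass M,\ \dim R/\fkp=i}
\ell\big(H^0_{\fkp R_\fkp}(M_\fkp)\big)\,e_0(\fkq,R/\fkp).$$
By the associativity formula, $\adeg_i(\fkq,M)$ equals $e_0(\fkq,U_i(M))$
if $\dim U_i(M)=i$, and it is $0$ otherwise \cite[Proposition 3.2]{CGT}.
Hence, on modules of dimension at most $i$, the function $\adeg_i(\fkq,-)$
is additive, is unchanged by completion, and is positive exactly in
dimension $i$.

\begin{lem}\label{quot}
Let $\x$ be a multiplicity system of $M$ and $\fkq=(\x)$. Let $L$ be a
submodule of $M$, $v=\dim L$ and $\overline M=M/L$.
\begin{enumerate}
\item The function
$\ell(M/\fkq^{n+1}M)-\ell(\overline M/\fkq^{n+1}\overline M)$ is
non-negative and has the same degree $v$ and the same leading coefficient
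as $\ell(L/\fkq^{n+1}L)$.
\item $U_i(\overline M)=U_i(M)/L$ for $i\ge v$, and
$\adeg_i(\fkq,\overline M)=\adeg_i(\fkq,M)$ for $i>v$.
\item $\max\{v,c(\overline M)\}=\max\{v,c(M)\}$.
\item $\max\{v,\dim W(\x,\overline M)\}=\max\{v,\dim W(\x,M)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $L\ne0$. The function in (1) is
$\ell(L/(L\cap\fkq^{n+1}M))$. By the Artin-Rees lemma there is $k$ with
$\fkq^{n+1}L\subseteq L\cap\fkq^{n+1}M\subseteq\fkq^{n+1-k}L$ for $n\gg0$,
and (1) follows (compare \cite[Lemma 3.4]{CGT}).

Let $i\ge v$. A submodule $N\supseteq L$ has dimension at most $i$ if and
only if $N/L$ does. This and additivity give (2). It follows that
$C_i(\overline M)\cong C_i(M)$ for $i>v$, which gives (3). If $j-1\ge v$,
then $x_jU_{j-1}(\overline M)$ is the quotient of $x_jU_{j-1}(M)$ by a
submodule of $L$. If $j-1<v$, both modules have dimension less than $v$.
This gives (4).
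\end{proof}

The dimension filtration need not commute with completion. The first of
the following invariants measures this failure.

\begin{dfn}
We put
\begin{align*}
u(M)&=\sup\{\dim\widehat R/P\mid P\in\Ass\widehat M,\
\dim\widehat R/P<\dim R/(P\cap R)\},\\
\rho(M)&=\max\{c(\widehat M),u(M)\}.
\end{align*}
\end{dfn}

For every $R$-module $L$ we have
\begin{equation}\label{ass}
\Ass\widehat L=\bigcup_{\fkp\in\Ass L}\Ass(\widehat R/\fkp\widehat R),
\end{equation}
and each $P\in\Ass(\widehat R/\fkp\widehat R)$ contracts to $\fkp$
\cite[Theorem 23.2]{M}; clearly $\dim\widehat R/P\le\dim R/\fkp$. So
$u(M)=-\infty$ if and only if $R/\fkp$ is unmixed for all $\fkp\in\Ass M$.
This holds when $R$ is a quotient of a Cohen-Macaulay local ring
\cite[Theorem 2.1.15]{BH}. If $u(M)\ne-\infty$, then $1\le u(M)<\dim M$.
Therefore either $\rho(M)=-\infty$ or $1\le\rho(M)<\dim M$.

\begin{prop}\label{compl}
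Let $\x=x_1,\ldots,x_d$ be a system of parameters of $M$, $\fkq=(\x)$ and
$u=u(M)$.
\begin{enumerate}
\item If $u=-\infty$, then $\rho(M)=c(M)$. In general, $M$ is sequentially
Cohen-Macaulay if and only if $\rho(M)=-\infty$.
\item $\adeg_i(\fkq,\widehat M)=\adeg_i(\fkq,M)$ for $i>u$. If
$u\ne-\infty$, then $\adeg_u(\fkq,\widehat M)>\adeg_u(\fkq,M)$.
\item $\dim W(\x,\widehat M)=\max\{u,\dim W(\x,M)\}$.
\item If $\rho(M)>u$, then $\rho(M)+1\in\Lambda(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q_i=U_i(\widehat M)/\widehat{U_i(M)}$. By Lemma \ref{quot}(2), $Q_i$
is the largest submodule of dimension at most $i$ in the completion of
$M/U_i(M)$. Hence \eqref{ass} gives
$$\Ass Q_i=\{P\in\Ass\widehat M\mid
\dim\widehat R/P\le i<\dim R/(P\cap R)\}.$$
Thus $\dim Q_i\le u$ for all $i$, and $\dim Q_u=u$ if $u\ne-\infty$.

(1) If $u=-\infty$, all $Q_i$ vanish. Then $C_i(\widehat M)$ is the
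completion of $C_i(M)$, and so $\rho(M)=c(\widehat M)=c(M)$. It remains to
show that $u=-\infty$ when $M$ is sequentially Cohen-Macaulay. Let
$\fkp\in\Ass M$ and $i=\dim R/\fkp$. By \eqref{ass}, each
$P\in\Ass(\widehat R/\fkp\widehat R)$ is associated to the completion of
$C_i(M)$, which is Cohen-Macaulay of dimension $i$. Hence
$\dim\widehat R/P=i$, as needed.

(2) By additivity,
$\adeg_i(\fkq,\widehat M)-\adeg_i(\fkq,M)=\adeg_i(\fkq,Q_i)$.

(3) The module $W(\x,\widehat M)$ contains the completion of $W(\x,M)$, and
the quotient is a homomorphic image of $\bigoplus_jQ_{j-1}$. So
$$\dim W(\x,M)\le\dim W(\x,\widehat M)\le\max\{u,\dim W(\x,M)\}.$$
It remains to prove $\dim W(\x,\widehat M)\ge u$ when $u\ne-\infty$. Let
$K=0:_M(x_{u+1},\ldots,x_d)$. Since $x_1,\ldots,x_u$ is a multiplicity
system of $K$, we have $K\subseteq U_u(M)$. The kernel of the map
$$U_u(\widehat M)\longrightarrow W(\x,\widehat M)^{\oplus(d-u)},\qquad
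m\longmapsto(x_{u+1}m,\ldots,x_dm),$$
lies in $\widehat K\subseteq\widehat{U_u(M)}$. So its image maps onto
$Q_u$, which has dimension $u$.

(4) Here $\rho(M)=c(\widehat M)$, so some $P\in\Ass\widehat M$ has
$\dim\widehat R/P=\rho(M)+1>u$. By the definition of $u$, the prime
$P\cap R\in\Ass M$ satisfies $\dim R/(P\cap R)=\rho(M)+1$.
\end{proof}

\section{Partial multiplicities and Hilbert functions}

In this section $\x=x_1,\ldots,x_t$ is a multiplicity system of $M$ and
$\fkq=(\x)$. The multiplicity symbol $e(\x;M)$ is $e_0(\fkq,M)$ if
$\dim M=t$, and $0$ otherwise; for $t=0$ it is $\ell(M)$. It is additive in
$M$, and for $t\ge1$ it satisfies (see \cite[Section 4.7]{BH})
\begin{equation}\label{symbol}
e(\x;M)=e(x_1,\ldots,x_{t-1};M/x_tM)-e(x_1,\ldots,x_{t-1};0:_Mx_t).
\end{equation}

\begin{dfn}
The \emph{partial multiplicities} of $\x$ on $M$ are
$$r_i=r_i(\x,M)=e\big(x_1,\ldots,x_i;M/(x_{i+1},\ldots,x_t)M\big)
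\qquad(0\le i\le t).$$
We put $r_{t+1}=0$, $b_i=b_i(\x,M)=r_i-r_{i+1}$ and
$$F_{\x,M}(n)=\ell(M/\fkq^{n+1}M)-\sum_{i=0}^tb_i\binom{n+i}{i}
\qquad(n\ge0).$$
\end{dfn}

We have $b_t=e(\x;M)$, and \eqref{symbol} gives
\begin{equation}\label{bi}
b_i=e\big(x_1,\ldots,x_i;\ 0:_{M/(x_{i+2},\ldots,x_t)M}x_{i+1}\big)\ge0
\qquad(0\le i<t).
\end{equation}
So the $b_i$ are the terms of the formula $\ell(M/\fkq M)=\sum_ib_i$ of
M. Auslander and D. A. Buchsbaum \cite[Corollary 4.3]{AB}. Summation by
parts gives
\begin{equation}\label{parts}
F_{\x,M}(n)=\ell(\fkq M/\fkq^{n+1}M)-\sum_{i=1}^tr_i\binom{n+i-1}{i}.
\end{equation}

We now refine the $\fkq$-adic filtration by monomials. This is Macaulay's
method of initial terms; for its use over an Artinian base see \cite{B}.
Let $\prec$ be the degree-lexicographic order on $\NN^t$. For
$\alpha\in\NN^t$ write $|\alpha|=\sum_i\alpha_i$ and
$x^\alpha=x_1^{\alpha_1}\cdots x_t^{\alpha_t}$, and put
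$$M_{\succ\alpha}=\sum_{\beta\succ\alpha}x^\beta M,\qquad
w_M(\alpha)=\ell\big((x^\alpha M+M_{\succ\alpha})/M_{\succ\alpha}\big).$$
We identify $\NN^i$ with the set of $\alpha\in\NN^t$ such that
$\alpha_{i+1}=\cdots=\alpha_t=0$.

\begin{lem}\label{weights}
Let $t\ge1$.
\begin{enumerate}
\item $\ell(\fkq^nM/\fkq^{n+1}M)=\sum_{|\alpha|=n}w_M(\alpha)$ for all
$n\ge0$.
\item $w_M(\alpha+\gamma)\le w_M(\alpha)$ for all $\alpha,\gamma\in\NN^t$.
\item $w_M(\alpha)\ge r_i$ for all $1\le i\le t$ and $\alpha\in\NN^i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The modules $x^\alpha M+M_{\succ\alpha}$ with $|\alpha|=n$, followed by
$\fkq^{n+1}M$, form a descending chain starting at $\fkq^nM$. Its factors
have the lengths $w_M(\alpha)$.

(2) The order is compatible with addition, so
$x^\gamma M_{\succ\alpha}\subseteq M_{\succ\alpha+\gamma}$. Hence
multiplication by $x^\gamma$ maps the factor belonging to $\alpha$ onto the
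factor belonging to $\alpha+\gamma$.

(3) First let $i=t$. All but $O(n^{t-1})$ of the vectors $\beta$ with
$|\beta|\le n$ lie in $\alpha+\NN^t$. By (2), these satisfy
$w_M(\beta)\le w_M(\alpha)$, and the others satisfy
$w_M(\beta)\le w_M(0)$. So (1) gives
$$\ell(M/\fkq^{n+1}M)\le w_M(\alpha)\binom{n+t}{t}+O(n^{t-1}).$$
Comparing the terms of degree $t$, we get $r_t=e(\x;M)\le w_M(\alpha)$.

For arbitrary $i$, consider $\overline M=M/(x_{i+1},\ldots,x_t)M$ with the
multiplicity system $x_1,\ldots,x_i$. Since $x^\beta\overline M=0$ for
$\beta\notin\NN^i$, the image of $M_{\succ\alpha}$ in $\overline M$ is
$\overline M_{\succ\alpha}$. Thus
$w_M(\alpha)\ge w_{\overline M}(\alpha)$, and
$w_{\overline M}(\alpha)\ge r_i$ by the first case.
\end{proof}

\begin{prop}\label{positive}
Put $F=F_{\x,M}$ and $\delta=\deg F$. Then $F(0)=0$ and $F$ is
non-decreasing. In particular, $F$ is identically zero if
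$\delta=-\infty$. For every $n\ge1$ we have
\begin{align*}
F(n)&\ge\binom{n+\delta-1}{\delta}&&\text{if }\delta\ge0,\\
F(n)-F(n-1)&\ge\binom{n+\delta-2}{\delta-1}&&\text{if }\delta\ge1.
\end{align*}
\end{prop}

\begin{proof}
For $t=0$ we have $F=0$, so let $t\ge1$. Denote the unit vectors by
$\epsilon_i$. Each non-zero $\alpha\in\NN^t$ is uniquely of the form
$\epsilon_i+\gamma$ with $1\le i\le t$ and $\gamma\in\NN^i$. There are
$\binom{n+i-1}{i}$ vectors $\gamma\in\NN^i$ with $|\gamma|<n$. Hence
\eqref{parts} and Lemma \ref{weights}(1) give
$$F(n)=\sum_{i=1}^t\ \sum_{\gamma\in\NN^i,\ |\gamma|<n}
\big(w_M(\epsilon_i+\gamma)-r_i\big).$$
Every summand is non-negative by Lemma \ref{weights}(3).

For $k\ge1$, let $L_{i,k}\subseteq\mathbb Q[X_1,\ldots,X_i]$ be the span of
the monomials $X^\gamma$ with $w_M(\epsilon_i+\gamma)-r_i<k$. By
Lemma \ref{weights}(2) this is an ideal, and it is the unit ideal for
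$k>w_M(0)$. Consider the finite direct sum
$$E=\bigoplus_{i=1}^t\bigoplus_{k\ge1}\mathbb Q[X_1,\ldots,X_i]/L_{i,k}.$$
A monomial $X^\gamma$ lies outside $L_{i,k}$ for exactly
$w_M(\epsilon_i+\gamma)-r_i$ values of $k$. Therefore
$$F(n)=\sum_{j<n}\dim_{\mathbb Q}E_j\qquad\text{for all }n\ge0.$$
This proves the first assertions and shows that $\delta$ is the Krull
dimension of $E$.

Suppose $\delta\ge0$. Then some $L_{i,k}$ has a minimal prime of dimension
$\delta$. This prime is generated by variables, since $L_{i,k}$ is a
monomial ideal. So a polynomial ring in $\delta$ variables is a graded
quotient of $E$. Counting its monomials of degree less than $n$, and of
degree $n-1$, gives the two inequalities.
\end{proof}

\section{Criteria for sequentially Cohen-Macaulay modules}

To compute the degree of $F_{\x,M}$ we use the vanishing theorem in the
following form. For $t=1$ it is trivial, because $C$ is then
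Cohen-Macaulay.

\begin{theorem}[{\cite[Corollary 2.3, Theorem 3.1]{GGHOPV2}; see also
\cite{MSV}}]\label{vanishing}
Let $R$ be complete, and let $C\ne0$ be an $R$-module with
$\dim R/\fkp=t\ge1$ for all $\fkp\in\Ass C$. For every parameter ideal
$\fkq$ of $C$ we have $e_1(\fkq,C)\le0$, with equality if and only if $C$
is Cohen-Macaulay.
\end{theorem}

The next lemma removes the top factor of the dimension filtration. For the
Hilbert-Samuel function alone this step also occurs in
\cite[Theorem 4.3]{CT}, \cite[Proposition 4.3]{CGT} and
\cite[Corollary 3.5]{GGHOPV2}. We define $H_{\fkq,M}$ for any multiplicity
system by the formula of the introduction.

\begin{lem}\label{top}
Let $R$ be complete, let $\x=x_1,\ldots,x_t$ be a multiplicity system of
$M$ with $t\ge1$, and let $\fkq=(\x)$. Put $N=U_{t-1}(M)$ and $C=M/N$. Let
$\varepsilon=-e_1(\fkq,C)$ if $C\ne0$, and $\varepsilon=0$ if $C=0$.
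\begin{enumerate}
\item $\varepsilon\ge0$, and $\varepsilon>0$ if and only if $c(M)=t-1$.
\item $H_{\fkq,M}$ and $F_{\x,M}$ have degree at most $t-1$, and
$$[H_{\fkq,M}]_{t-1}=\varepsilon,\qquad
[F_{\x,M}]_{t-1}=\varepsilon+\adeg_{t-1}(\fkq,x_tN).$$
\item If $\varepsilon=0$, then $H_{\fkq,M}(n)=H_{\fkq,N}(n)$ and
$F_{\x,M}(n)=F_{\x,N}(n)$ for all $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $C=C_t(M)$. If $C\ne0$, then $\x$ is a system of parameters of $C$
and all associated primes of $C$ have dimension $t$. So (1) follows from
Theorem \ref{vanishing}. Moreover, $x_t$ is a non-zerodivisor on $C$, and
hence $0:_Mx_t=0:_Nx_t$.

(2) By Lemma \ref{quot}(1), for $n\gg0$ the length $\ell(M/\fkq^{n+1}M)$
equals
$$e(\x;M)\binom{n+t}{t}
+\big(\varepsilon+\adeg_{t-1}(\fkq,N)\big)\binom{n+t-1}{t-1}$$
plus terms of lower degree. We have $e(\x;M)=b_t=\adeg_t(\fkq,M)$ and
$\adeg_{t-1}(\fkq,N)=\adeg_{t-1}(\fkq,M)$. This gives the degree bounds and
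the first formula. Since $x_t$ kills $0:_Nx_t$, formula \eqref{bi} and
additivity give
$$b_{t-1}=\adeg_{t-1}(\fkq,0:_Nx_t)
=\adeg_{t-1}(\fkq,N)-\adeg_{t-1}(\fkq,x_tN).$$
This gives the second formula.

(3) We may assume $C\ne0$. Then $C$ is Cohen-Macaulay, so $\x$ is a
$C$-regular sequence in any order. Let $A=\mathbb Z[X_1,\ldots,X_t]$ act
through $X_j\mapsto x_j$. The Koszul complex shows that
$\Tor_1^A(C,A/J)=0$ for $J=(X_{i+1},\ldots,X_t)$, $0\le i\le t$. The same
holds for $J=(X_1,\ldots,X_t)^{n+1}$, because $A/J$ then has a finite
filtration with factors $A/(X_1,\ldots,X_t)$. For all these $J$ the
sequence
$$0\to N/JN\to M/JM\to C/JC\to0$$
is therefore exact. With $e=e(\x;C)=e(\x;M)$ we obtain
$$\ell(M/\fkq^{n+1}M)=\ell(N/\fkq^{n+1}N)+e\binom{n+t}{t},\qquad
r_i(\x,M)=r_i(\x,N)+e$$
for $n\ge0$ and $0\le i\le t$. Thus for $i<t$ the modules $M$ and $N$ have
the same $b_i$, and they also have the same $\adeg_i$. For $i=t$ both
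numbers are $e$ for $M$ and $0$ for $N$. This proves (3).
\end{proof}

\begin{prop}\label{degree}
Let $R$ be complete, let $\x=x_1,\ldots,x_t$ be a multiplicity system of
$M$, and let $\fkq=(\x)$.
\begin{enumerate}
\item $\deg F_{\x,M}=\max\{c(M),\dim W(\x,M)\}$.
\item Assume $W(\x,M)=0$. If $c(M)=-\infty$, then $H_{\fkq,M}$ is
identically zero. Otherwise it has degree $c(M)$ and positive leading
coefficient.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $t$. If $t=0$, then $M$ has finite length, both
functions vanish, $c(M)=-\infty$ and $W(\x,M)=0$. Let $t\ge1$, keep the
notation of Lemma \ref{top}, and put $\x'=x_1,\ldots,x_{t-1}$.

(1) Write $\sigma(\x,M)$ for the right hand side. It is at most $t-1$. The
last summand of $W(\x,M)$ is $x_tN$, and the other summands lie in
$U_{t-2}(M)$. So $\sigma(\x,M)=t-1$ if and only if $c(M)=t-1$ or
$\dim x_tN=t-1$. In this case $[F_{\x,M}]_{t-1}>0$ by Lemma \ref{top}, and
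we are done.

Otherwise $\varepsilon=0$, so $F_{\x,M}=F_{\x,N}$ and
$\sigma(\x,M)=\sigma(\x,N)$. Put $\overline N=N/x_tN$ and $v=\dim x_tN$.
Then $\x'$ is a multiplicity system of $\overline N$. We have
$r_i(\x,N)=r_i(\x',\overline N)$ for $i<t$, and $r_t(\x,N)=0$. Hence
$$F_{\x,N}(n)=F_{\x',\overline N}(n)+
\big(\ell(N/\fkq^{n+1}N)-\ell(\overline N/\fkq^{n+1}\overline N)\big).$$
The first summand is non-negative by Proposition \ref{positive}. The second
is non-negative of degree $v$ by Lemma \ref{quot}(1). So their leading
terms cannot cancel, and
\begin{align*}
\deg F_{\x,N}&=\max\{\sigma(\x',\overline N),v\}
&&\text{by induction}\\
&=\max\{\sigma(\x,\overline N),v\}&&\text{since }x_t\overline N=0\\
&=\max\{\sigma(\x,N),v\}&&\text{by Lemma \ref{quot}(3), (4)}\\
&=\sigma(\x,N)&&\text{since }x_tN\subseteq W(\x,N).
\end{align*}

(2) If $\varepsilon>0$, the assertion follows from Lemma \ref{top}(1), (2).
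Let $\varepsilon=0$. Since $x_tN=0$, Lemma \ref{top}(3) gives
$H_{\fkq,M}=H_{\fkq,N}=H_{(\x'),N}$. As $W(\x',N)=0$ and $c(N)=c(M)$, the
inductive hypothesis applies.
\end{proof}

From now on $R$ is an arbitrary Noetherian local ring and $\dim M=d\ge1$.
Here is the main result.

\begin{theorem}\label{main}
Let $\x=x_1,\ldots,x_d$ be any system of parameters of $M$, and let
$\fkq=(\x)$. The function
$$F_{\x,M}(n)=\ell(M/\fkq^{n+1}M)-\sum_{i=0}^db_i(\x,M)\binom{n+i}{i}$$
is non-negative and non-decreasing, and its degree is
$$\delta=\max\{\rho(M),\dim W(\x,M)\}.$$
If $\delta\ne-\infty$, then $F_{\x,M}(n)\ge\binom{n+\delta-1}{\delta}$ for
all $n\ge1$. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $M$ is sequentially Cohen-Macaulay and $\x$ is distinguished.
\item $F_{\x,M}(n)=0$ for all $n\ge0$.
\item $(-1)^je_j(\fkq,M)=b_{d-j}(\x,M)$ for $j=0,\ldots,d$.
\item $(-1)^je_j(\fkq,M)\le b_{d-j}(\x,M)$ for $j=1,\ldots,d$.
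\item $F_{\x,M}(n)\le0$ for some $n\ge1$.
\item $\ell(\fkq M/\fkq^2M)=
\sum_{i=1}^de\big(x_1,\ldots,x_i;M/(x_{i+1},\ldots,x_d)M\big)$.
\end{enumerate}
If they hold, then $b_i(\x,M)=\adeg_i(\fkq,M)$ for all $i$.
\end{theorem}

\begin{proof}
Completion preserves lengths and multiplicity symbols, so
$F_{\x,M}=F_{\x,\widehat M}$. By Propositions \ref{degree}(1) and
\ref{compl}(3),
$$\deg F_{\x,M}=\max\{c(\widehat M),u(M),\dim W(\x,M)\}=\delta.$$
The monotonicity and the lower bounds come from
Proposition \ref{positive}.

By Proposition \ref{compl}(1), condition (1) says that $\delta=-\infty$.
Hence $(1)\Rightarrow(2)$ by Proposition \ref{positive}. We have
$$[F_{\x,M}]_{d-j}=(-1)^je_j(\fkq,M)-b_{d-j}(\x,M),$$
and this is zero for $j=0$. So
$(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$. If $\delta\ne-\infty$,
then $F_{\x,M}(n)\ge1$ for all $n\ge1$; thus $(5)\Rightarrow(1)$. By
\eqref{parts}, condition (6) says that $F_{\x,M}(1)=0$, so
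$(2)\Rightarrow(6)\Rightarrow(5)$.

Finally, assume (1). By Proposition \ref{compl} we have
$c(\widehat M)=-\infty$, $W(\x,\widehat M)=0$ and
$H_{\fkq,M}=H_{\fkq,\widehat M}$. Proposition \ref{degree}(2) now gives
$H_{\fkq,M}=0=F_{\x,M}$, and the last assertion follows.
\end{proof}

In particular, we get a criterion that does not mention the dimension
filtration.

\begin{cor}\label{one}
For every system of parameters $\x$ of $M$ and every $n\ge1$,
$$\ell(\fkq^nM/\fkq^{n+1}M)\ge\sum_{i=1}^dr_i(\x,M)\binom{n+i-2}{i-1},
\qquad\text{where }\fkq=(\x).$$
The module $M$ is sequentially Cohen-Macaulay if and only if equality holds
for some $\x$ and some $n\ge1$.
\end{cor}

\begin{proof}
By \eqref{parts}, the difference of the two sides is
$F_{\x,M}(n)-F_{\x,M}(n-1)\ge0$. If $M$ is sequentially Cohen-Macaulay, it
vanishes for every distinguished $\x$. If not, then
$\deg F_{\x,M}\ge\rho(M)\ge1$ for every $\x$, and the difference is
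positive by Proposition \ref{positive}.
\end{proof}

Since $b_i\ge0$, Theorem \ref{main} also shows that
$\ell(M/\fkq^{n+1}M)-e_0(\fkq,M)\binom{n+d}{d}$ is non-decreasing in $n$.
So it is at least $\ell(M/\fkq M)-e_0(\fkq,M)$, which recovers the result
of Hayasaka and Hyry \cite{HH} in the case of parameter ideals.

We turn to arithmetic degrees. The eventual non-negativity of $H_{\fkq,M}$
is due to Long \cite{L}. The next theorem adds its exact degree.

\begin{theorem}\label{dist}
Let $\fkq$ be a distinguished parameter ideal of $M$. If $M$ is
sequentially Cohen-Macaulay, then $H_{\fkq,M}$ is identically zero.
Otherwise $H_{\fkq,M}$ has degree $\rho=\rho(M)$ and positive leading
coefficient; that is,
\begin{align*}
(-1)^je_j(\fkq,M)&=\adeg_{d-j}(\fkq,M)\qquad\text{for }0\le j<d-\rho,\\
(-1)^{d-\rho}e_{d-\rho}(\fkq,M)&>\adeg_\rho(\fkq,M).
\end{align*}
\end{theorem}

\begin{proof}
Let $\x$ be a distinguished system generating $\fkq$, and put $u=u(M)$. By
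Proposition \ref{compl}(3), $\dim W(\x,\widehat M)=u$. If $u=-\infty$, then
$W(\x,\widehat M)=0$, $\rho(M)=c(\widehat M)$ and
$H_{\fkq,M}=H_{\fkq,\widehat M}$. So the theorem follows from Propositions
\ref{degree}(2) and \ref{compl}(1).

Let $u\ne-\infty$. Then $M$ is not sequentially Cohen-Macaulay. Put
$V=U_u(\widehat M)$, which has dimension $u$, and $T=\widehat M/V$. By
Lemma \ref{quot}(2), $U_i(T)=U_i(\widehat M)/V$ for $i\ge u$, and so
$U_i(T)=0$ for $i\le u$. Since $W(\x,\widehat M)\subseteq V$, we get
$W(\x,T)=0$. Also $\adeg_i(\fkq,T)=0$ for $i\le u$, while
$\adeg_i(\fkq,T)=\adeg_i(\fkq,M)$ for $i>u$ by Lemma \ref{quot}(2) and
Proposition \ref{compl}(2). Therefore $H_{\fkq,M}=H_{\fkq,T}+G$, where
$$G(n)=\ell(\widehat M/\fkq^{n+1}\widehat M)-\ell(T/\fkq^{n+1}T)
-\sum_{i=0}^u\adeg_i(\fkq,M)\binom{n+i}{i}.$$
By Lemma \ref{quot}(1) and Proposition \ref{compl}(2), we have
$\deg G\le u$ and
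$$[G]_u=\adeg_u(\fkq,\widehat M)-\adeg_u(\fkq,M)>0.$$
By Proposition \ref{degree}(2), $H_{\fkq,T}$ has degree $c(T)$, and it is
zero or has positive leading coefficient. Hence $H_{\fkq,M}$ has positive
leading coefficient and degree $\max\{c(T),u\}$. This equals $\rho(M)$ by
Lemma \ref{quot}(3).
\end{proof}

\begin{cor}\label{test}
Let $\Theta(M)$ consist of the integers $i\ge1$ with $i+1\in\Lambda(M)$,
together with $u(M)$ if $u(M)\ne-\infty$. Over any Noetherian local ring
the following conditions are equivalent.
\begin{enumerate}
\item $M$ is sequentially Cohen-Macaulay.
\item $(-1)^{d-i}e_{d-i}(\fkq,M)=\adeg_i(\fkq,M)$ for every distinguished
parameter ideal $\fkq$ and all $0\le i\le d$.
\item $(-1)^{d-i}e_{d-i}(\fkq,M)\le\adeg_i(\fkq,M)$ for some distinguished
parameter ideal $\fkq$ and all $i\in\Theta(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{dist} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
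clear. If (1) fails, then $\rho(M)\in\Theta(M)$ by
Proposition \ref{compl}(4). By Theorem \ref{dist}, the inequality in (3)
then fails at $i=\rho(M)$ for every distinguished $\fkq$.
\end{proof}

If $R$ is a quotient of a Cohen-Macaulay local ring, then $u(M)=-\infty$,
and Corollary \ref{test} contains \cite[Theorem 4.5]{CGT}. In general the
extra index is necessary. The domain $R$ of \cite[Example 4.12]{CGT} has
$\Lambda(R)=\{3\}$ and $u(R)=1$, and it satisfies the equality for $i=2$
without being Cohen-Macaulay.

For good parameter ideals, the arithmetic degrees also give a criterion by
a single value.

\begin{cor}\label{good}
Let $\fkq$ be a good parameter ideal of $M$. Then $H_{\fkq,M}(n)\ge0$ for
all $n\ge0$. If $M$ is not sequentially Cohen-Macaulay and $\rho=\rho(M)$,
then for all $n\ge1$
$$H_{\fkq,M}(n)\ge\binom{n+\rho-1}{\rho},\qquad
H_{\fkq,M}(n)-H_{\fkq,M}(n-1)\ge\binom{n+\rho-2}{\rho-1}.$$
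Consequently, the following conditions are equivalent.
\begin{enumerate}
\item $M$ is sequentially Cohen-Macaulay.
\item $H_{\fkq,M}(n)=0$ for some $n\ge1$.
\item $H_{\fkq,M}(n)=H_{\fkq,M}(n-1)$ for some $n\ge1$.
\item $\ell(\fkq M/\fkq^2M)=\sum_{i=1}^di\cdot\adeg_i(\fkq,M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\x$ be a good system generating $\fkq$. We use an observation from
\cite[Section 3]{CC}. For $i<d$, the module $U_i(M)$ embeds in
$M/(x_{i+2},\ldots,x_d)M$ and is killed by $x_{i+1},\ldots,x_d$. So
\eqref{bi} gives
$$b_i\ge e(x_1,\ldots,x_i;U_i(M))=\adeg_i(\fkq,M).$$
Also $b_d=\adeg_d(\fkq,M)$. Hence $H_{\fkq,M}-F_{\x,M}$ is non-negative and
non-decreasing. Since $W(\x,M)=0$, Theorem \ref{main} gives
$\deg F_{\x,M}=\rho(M)$. The inequalities now follow from
Proposition \ref{positive}. Condition (4) is the equality in (3) for
$n=1$. So the inequalities show that each of (2), (3), (4) implies (1), and
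the converses follow from Theorem \ref{dist}.
\end{proof}

We end with three examples over a field $k$. The first shows that the lower
bounds in Theorem \ref{main} and Corollary \ref{good} are sharp, and that
$n=0$ must be excluded from the criteria. For the latter point see also the
examples at the end of \cite[Section 3]{CC}.

\begin{ex}
Let $R=k[[X_1,\ldots,X_d]]$ with $d\ge2$, and let $\x=X_1,\ldots,X_d$. Put
$z=(X_d,-X_{d-1})\in R^2$ and $M=R^2/RX_dz$. The module
$R^2/Rz\cong(X_{d-1},X_d)R$ is torsion-free and not Cohen-Macaulay. So
$U_{d-1}(M)=Rz/RX_dz\cong R/(X_d)$, $U_{d-2}(M)=0$ and $\rho(M)=d-1$. If
$X_dm\in U_{d-1}(M)$, then $m\in U_{d-1}(M)$ and $X_dm=0$. Thus $\x$ is
good.

Since $M/X_dM\cong(R/(X_d))^2$, we have $r_d=1$ and $r_i=2$ for $i<d$.
Hence $b_i$ and $\adeg_i(\fkm,M)$ both equal $1$ for $i=d-1,d$, and both
vanish otherwise. The only relation of $M$ is homogeneous of degree two, so
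$\ell(M/\fkm^{n+1}M)=2\binom{n+d}{d}-\binom{n+d-2}{d}$. Therefore
$$F_{\x,M}(n)=H_{\fkm,M}(n)=\binom{n+d-2}{d-1}
=\binom{n+\rho(M)-1}{\rho(M)}\qquad(n\ge0).$$
\end{ex}

The second example shows that ``good'' cannot be replaced by
``distinguished'' in Corollary \ref{good}, whichever value of $n$ is used.

\begin{ex}
Fix $n\ge1$. Let $R=k[[X,Y,Z]]$ and $p=2\binom{n+3}{3}$. Let $S$ be the
cokernel of the map $R^p\to R^{p+2}$ given on bases by
$f_i\mapsto Xg_i+Yg_{i+1}+Zg_{i+2}$. The maximal minors include $X^p$,
$Z^p$ and an element congruent to $Y^p$ modulo $(X,Z)$. So $S$ is locally
free of rank two on the punctured spectrum, it has depth two, and
$\ell(S/\fkm S)=p+2$. In particular, $S$ is reflexive and not free.
Dualizing a presentation of its dual, we embed $S$ in some $R^g$ with
torsion-free quotient $T$. The module $T$ has rank $g-2$. It is not free,
because $S$ is not, and so it is not Cohen-Macaulay.

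For $\fkm S\subseteq S'\subseteq S$ put $M=R^g/S'$. Then
$U_0(M)=U_2(M)=S/S'$ is killed by $\fkm$, and $C_3(M)=T$. So $\fkm$ is a
distinguished parameter ideal of $M$, and $M$ is not sequentially
Cohen-Macaulay. We have
$$H_{\fkm,M}(n)=\ell\big(R^g/(S'+\fkm^{n+1}R^g)\big)
-(g-2)\binom{n+3}{3}-\ell(S/S').$$
For $S'=S$ this is positive by Corollary \ref{good}, since every system of
parameters of $T$ is good. For $S'=\fkm S$ it is at most
$2\binom{n+3}{3}-(p+2)=-2$. When $S'$ is replaced by a submodule of
colength one, it changes by $0$ or $-1$. Hence $H_{\fkm,M}(n)<0$ for one
choice of $S'$, and $H_{\fkm,M}(n)=0$ for another.
\end{ex}

The last example is the module of \cite[Example 4.13]{CGT}. It shows that
the $b_i$ cannot be replaced by the arithmetic degrees in
Theorem \ref{main}, even in condition (2).

\begin{ex}
Let $R=k[[X,Y,Z,V]]$, $D=R/((X,Y)\cap(Z,V))$ and $M=D\oplus R/(V)$. Let
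$\x=X-Z,\ Y-V,\ X$ and $\fkq=(\x)$. The module $C_2(M)=D$ is not
Cohen-Macaulay, and $\rho(M)=1$. The ideal $\fkq^{n+1}D$ is generated by
$Y^{n+1}+(-V)^{n+1}$ and the monomials of degree $n+1$ divisible by $X$ or
$Z$. So it has colength one in $\fkm^{n+1}D$, and
$$\ell(M/\fkq^{n+1}M)=\binom{n+3}{3}+2\binom{n+2}{2}\qquad(n\ge0).$$
Thus $H_{\fkq,M}$ is identically zero, although $M$ is not sequentially
Cohen-Macaulay. On the other hand, $(r_0,r_1,r_2,r_3)=(3,2,2,1)$, and so
$F_{\x,M}(n)=\binom{n+2}{2}-1$. Its degree is the dimension of
$W(\x,M)=XD$, as Theorem \ref{main} predicts.
\end{ex}

\end{document}
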